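\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\pa{\partial}
\def\D{\mathcal D}
\def\E{\mathcal E}

\begin{document}
\title{Identification of source and attenuation in emission tomography from the Compton spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an unknown monochromatic source and an unknown density from the outgoing radiation, for the transport equation in $\R^3$ with Compton scattering of all orders. For smooth, compactly supported, nonnegative coefficients, we prove that the spectrum determines both as soon as the source is not zero. The X-ray transform of the source is given by a linear formula that does not involve the density. We also prove stability estimates from a bounded energy window.
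\end{abstract}

\section{Introduction}

In single photon emission computed tomography (SPECT), a source $f$ inside a body is imaged by recording the photons that leave the body along each line. The unscattered photons give the attenuated X-ray transform of $f$, which can be inverted if the attenuation is known [No]. The \emph{identification problem} asks for both the source and the attenuation, with no transmission scan. It goes back to Censor et al.\ [CGLT] and Natterer [Na].

With unscattered photons alone, the problem has no unique solution in general. Stefanov [S] gave radial counterexamples, together with conditional local uniqueness results; see also [BJ2]. Global results assume a special structure, such as constant [So] or piecewise constant [HR] attenuation. Recent work covers stability for the imaging of nuclear fuel [HHHJR], and uniqueness for Compton cameras when the source has constant intensity and is separated from the attenuating material [WH].

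In tissue, attenuation is mostly due to Compton scattering, and a gamma camera also records the scattered photons and their energies. It is therefore natural to ask whether these photons remove the ambiguity. Numerical and statistical evidence is given in [CAEH] and [RZ]. The closest theorem that we know is due to Courdurier, Monard, Osses and Romero [CMOR]. They work in the plane with isotropic scattering proportional to the attenuation, and assume that once-scattered photons are measured separately. They prove local uniqueness for small attenuations, and list the three-dimensional problem among the extensions to be studied.

We answer the question for the three-dimensional energy-dependent equation with the Klein--Nishina kernel. The result is global, and requires no smallness, no genericity and no geometric condition on the supports. The orders of scattering are not assumed to be separated in the data. The medium consists of one material of unknown density $\rho$, so that, as in [CMOR], scattering and attenuation are proportional to the same function. The coefficients are smooth, the electrons are free and at rest, and the detectors resolve position, direction and energy exactly.

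The proof separates the orders of scattering by the strength of their singularities, a technique used for the albedo operator by Choulli and Stefanov [CS] and by Bal and Jollivet [BJ1]. Here the radiation is smooth in position and direction, and the singularities lie in the wavelength. After $n$ collisions the wavelength has increased by at most $2n$ Compton wavelengths; such spectral bands were studied by DuMond [D], and the gain of regularity from the first to the second order in transmission imaging by Rigaud [R]. We show that the leading singularity at the shift $2n$ is carried by photons that have been reversed $n$ times, and so have never left one line. The sizes of these singularities solve a version of the classical rod model of transport theory [W]. Its conservation law gives the line integral of $f$, and its rate of decay gives the line integral of $\rho$.

Section \ref{sec:fwd} describes the forward problem. Section \ref{sec:res} contains the results: the decomposition of the spectrum (Proposition \ref{P:edges}), the formula for the source (Theorem \ref{T1}), global uniqueness (Theorem \ref{T2}), and stability from a bounded window (Theorem \ref{T3}). They are proved in sections \ref{sec:edges}, \ref{sec:uniq} and \ref{sec:stab}.

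\section{The forward problem}\label{sec:fwd}

\subsection{The transport equation with Compton scattering}

Fix $R>0$. Let $\D$ be the Fr\'echet space of real smooth functions on $\R^3$ supported in $\{|x|\le R\}$. We call $(f,\rho)\in\D^2$ \emph{admissible} if $\rho\ge0$.

Let $s\ge0$ be the difference between the wavelength of a photon and the emitted wavelength $\lambda_0$, both in units of the Compton wavelength. A collision that turns the direction $v'\in\Sp$ into $v$ increases $s$ by $\mu=1-v\cdot v'\in[0,2]$. The photon flux $u(x,v,s)$ vanishes for $s<0$ and solves
\begin{equation}\label{eq}
v\cdot\nabla_xu+\rho(x)\sigma(s)u=\frac{\rho(x)}{2\pi}\int_{\Sp}k(s-\mu,\mu)\,u(x,v',s-\mu)\,dv'+f(x)\delta(s),
\end{equation}
with no incoming radiation. The cross sections are known. Throughout the paper we assume that
\begin{equation}\label{hyp}
\begin{gathered}
0<\sigma\in C^\infty([0,\infty)),\qquad 0<k\in C^\infty([0,\infty)\times[0,2]),\\
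\sigma_\infty:=\lim_{s\to\infty}\sigma(s)\ \text{ exists in }(0,\infty).
\end{gathered}
\end{equation}
The Klein--Nishina kernel is
\[
k(s,\mu)=\pi r_e^2\,\zeta^2\big(\zeta+\zeta^{-1}-\mu(2-\mu)\big),\qquad \zeta=\frac{\lambda_0+s}{\lambda_0+s+\mu},
\]
where $r_e$ is the classical electron radius. Together with $\sigma(s)=\int_0^2k(s,\mu)d\mu$ it satisfies \eqref{hyp}, and $\sigma_\infty=8\pi r_e^2/3$. Any smooth absorption cross section with a finite limit may be added to $\sigma$. We write
\[
\sigma_n=\sigma(2n),\qquad k_n=k(2n,2),\qquad \bar\sigma=\sup_n\sigma_n .
\]

\subsection{Spaces and operators}

Let $\E=C^\infty(\R^3\times\Sp)$. Let $\|w\|_j$ be the maximum over $\{|x|\le R+j\}\times\Sp$ of all $|Y_1\cdots Y_iw|$, where $0\le i\le j$ and each $Y_l$ is a component of $\nabla_x$ or of $v\times\nabla_v$. For $w\in\E$ supported in $|x|\le R$, set
\[
G_sw(x,v)=\int_0^\infty\exp\Big(-\sigma(s)\int_0^t\rho(x-t'v)dt'\Big)w(x-tv,v)\,dt.
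\]
This is the solution of $(v\cdot\nabla_x+\rho\sigma(s))G_sw=w$ with no incoming radiation. For $w\in\E$, let $M_\mu w(x,v)$ be the mean of $w(x,\cdot)$ over the circle $\{v':v\cdot v'=1-\mu\}$. Thus $M_0$ is the identity and $M_2=J$, where $Jw(x,v)=w(x,-v)$. On $\Delta=\{(s,r):0\le r\le s\le r+2\}$ define
\begin{equation}\label{A}
A(s,r)w=k(r,s-r)\,G_s(\rho M_{s-r}w).
\end{equation}
We say that operators $B(s,r)$ on $\E$ form a \emph{smooth family} if $B(\cdot,\cdot)w\in C^\infty(\Delta,\E)$ for every $w$, and each partial derivative of $B$ is equicontinuous over compact subsets of $\Delta$.

\begin{lemma}\label{L:A}
The operators $A(s,r)$ form a smooth family, and $\|A(s,r)w\|_j\le C_j\|w\|_j$ on compact subsets of $\Delta$. All bounds are uniform for $\rho$ in a bounded subset of $\D$.
\end{lemma}

\begin{proof}
The corresponding assertions for $w\mapsto G_s(\rho w)$ follow by differentiation under the integral. The mean $M_\mu$ commutes with $\nabla_x$ and with rotations of $v$, so $\|M_\mu w\|_j\le\|w\|_j$.

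It remains to check smoothness in $\mu$ up to the endpoints $0$ and $2$. Expand $w=\sum_lw_l$ in spherical harmonics in $v$. For all $j,m$ there is $j'$ with $\|w_l\|_j\le C(1+l)^{-m}\|w\|_{j'}$. The Funk--Hecke formula gives $M_\mu w=\sum_lP_l(1-\mu)w_l$, where $P_l$ is the Legendre polynomial. By Markov's inequality, $|P_l^{(i)}|\le(1+l)^{2i}$ on $[-1,1]$. The series can therefore be differentiated termwise on $[0,2]$ to any order, with the required bounds.
\end{proof}

\subsection{Solution and measurements}

We write $u=\varphi_0\,\delta(s)+U(s)$ with $\varphi_0=G_0f$. Since $\frac1{2\pi}\int_{\Sp}dv'=\int_0^2M_\mu\,d\mu$, the integral form of \eqref{eq} is
\begin{equation}\label{volt}
U(s)=\mathbf 1_{[0,2)}(s)A(s,0)\varphi_0+\int_{(s-2)_+}^sA(s,r)U(r)\,dr .
\end{equation}

\begin{lemma}\label{L:sol}
Equation \eqref{volt} has a unique piecewise continuous solution $U:[0,\infty)\to\E$. It is continuous except at $s=2$, where its jump is $-A(2,0)\varphi_0$.
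\end{lemma}

\begin{proof}
On a bounded interval, Lemma \ref{L:A} bounds the seminorm $\|\cdot\|_j$ of the term with $m+1$ collisions in the Neumann series by $C_j^{m+1}s^m\|\varphi_0\|_j/m!$. Hence the series converges locally uniformly in $\E$. Uniqueness follows from Gronwall's inequality. The integral in \eqref{volt} is continuous in $s$, which gives the last assertion.
\end{proof}

Let $\Gamma=\{(y,v)\in\R^3\times\Sp:y\cdot v=0\}$, with the measure $dy\,dv$. We identify $\ell=(y,v)$ with the oriented line $t\mapsto y+tv$, and write $-\ell=(y,-v)$. The X-ray transform is $Xf(\ell)=\int f(y+tv)dt$. The measurements are the photopeak and the scattered spectrum:
\begin{equation}\label{data}
g_0(\ell)=\varphi_0(y+Rv,v),\qquad g(\ell,s)=U(s)(y+Rv,v).
\end{equation}
They vanish for $|y|\ge R$. Quantities attached to a second admissible pair $(\tilde f,\tilde\rho)$ carry a tilde.

\section{Uniqueness and stability results for the inverse problem}\label{sec:res}

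\subsection{Known results on ray transforms}

We use the following two results. The first is due to Ilmavirta and M\"onkk\"onen, whose paper also describes earlier planar versions. The second is due to Paternain, Salo, Uhlmann and Zhou, and builds on the method of Uhlmann and Vasy. We state only the cases that we need.

\begin{proposition}[{[IM, Theorem 1.2]}]\label{P:IM}
Let $V\subset\R^2$ be open and nonempty, and let $h\in C_c^\infty(\R^2)$. If $h=0$ on $V$ and $h$ integrates to zero over every line that meets $V$, then $h=0$.
\end{proposition}

\begin{proposition}[{[PSUZ, Theorem 1.3]}]\label{P:PSUZ}
Let $B\subset\R^3$ be a closed ball, let $x_0\in\pa B$, and let $W\in C^\infty(B\times\Sp,GL(m,\mathbb C))$. If $h\in C^\infty(B,\mathbb C^m)$ satisfies $\int W(y+tv,v)h(y+tv)dt=0$ on every oriented chord of $B$, then $h=0$ in a neighborhood of $x_0$ in $B$.
\end{proposition}

\subsection{Decomposition of the spectrum}

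Define
\begin{equation}\label{phi}
\varphi_n=\sigma_{n-1}G_{2n}(\rho J\varphi_{n-1})\quad(n\ge1),\qquad \varphi_*=\sigma_0G_0(\rho\varphi_0).
\end{equation}
The values of these functions at $(x,v)$ involve $f$ and $\rho$ only on the line $x+\R v$. For a function $F$ of $s$, we write $[F]_{2n}=F(2n+)-F(2n-)$.

\begin{proposition}\label{P:edges}
Let $(f,\rho)$ be admissible.
\begin{itemize}
\item[i.] For each $n\ge0$, the restriction of $U$ to $(2n,2n+2)$ extends to an element of $C^\infty([2n,2n+2],\E)$. It stays bounded in that space when $(f,\rho)$ stays bounded in $\D^2$.
\item[ii.] We have $U(0+)=\sigma_0^{-1}k(0,0)\varphi_*$. For $n\ge1$,
\begin{equation}\label{jump}
[\pa_s^iU]_{2n}=0\quad(0\le i\le n-2),\qquad[\pa_s^{n-1}U]_{2n}=(-1)^n\Big(\prod_{j=0}^{n-1}\frac{k_j}{\sigma_j}\Big)\varphi_n .
\end{equation}
\end{itemize}
\end{proposition}

We can thus define \emph{edge data}, which are linear functions of the measurements:
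\begin{equation}\label{p}
\begin{gathered}
p_0(\ell)=g_0(\ell),\qquad p_*(\ell)=\frac{\sigma_0}{k(0,0)}\,g(\ell,0+),\\
p_n(\ell)=(-1)^n\Big(\prod_{j=0}^{n-1}\frac{\sigma_j}{k_j}\Big)\big[\pa_s^{n-1}g(\ell,\cdot)\big]_{2n}\qquad(n\ge1).
\end{gathered}
\end{equation}
By Proposition \ref{P:edges},
\begin{equation}\label{pphi}
p_a(\ell)=\varphi_a(y+Rv,v),\qquad a\in\{*,0,1,2,\dots\}.
\end{equation}

\subsection{Reconstruction of the source}

\begin{theorem}\label{T1}
For every admissible pair and every $\ell\in\Gamma$,
\begin{equation}\label{formula}
Xf(\ell)=\sum_{n=0}^\infty p_n\big((-1)^n\ell\big).
\end{equation}
The remainder $r_N(\ell)=\sum_{n\ge N}p_n((-1)^n\ell)$ satisfies, for $N\ge1$,
\begin{equation}\label{rem}
|r_N(\ell)|\le\big(1-e^{-\bar\sigma X\rho(\ell)}\big)^N\,X|f|(\ell).
\end{equation}
Moreover, there is an absolute constant $C$ such that any two admissible pairs satisfy
\begin{equation}\label{stabf}
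\|f-\tilde f\|_{H^{-1/2}(\R^3)}\le C\sum_{n=0}^\infty\|p_n-\tilde p_n\|_{L^2(\Gamma)}.
\end{equation}
\end{theorem}

Formula \eqref{formula} is an exact correction for attenuation and scattering that uses no knowledge of $\rho$.

\subsection{Global uniqueness}

The next theorem is our main result.

\begin{theorem}\label{T2}
Let $(f,\rho)$ and $(\tilde f,\tilde\rho)$ be admissible, with $f\ge0$.
\begin{itemize}
\item[i.] If $Xf(\ell)>0$, then $\lambda=\lim_{N\to\infty}(r_N(\ell)+r_N(-\ell))^{1/N}$ exists in $[0,1)$, and
\begin{equation}\label{T}
X\rho(\ell)=\frac{\lambda\,(\pi-\arccos\lambda)}{\sigma_\infty\sqrt{1-\lambda^2}} .
\end{equation}
\item[ii.] Let $\Pi$ be a plane on which $f$ is not identically zero. If $p_n=\tilde p_n$ on all oriented lines in $\Pi$ for all $n\ge0$, then $f=\tilde f$ and $\rho=\tilde\rho$ on $\Pi$.
\item[iii.] If $f\not\equiv0$ and $(g_0,g)=(\tilde g_0,\tilde g)$, then $(f,\rho)=(\tilde f,\tilde\rho)$.
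\end{itemize}
\end{theorem}

The condition $f\not\equiv0$ is necessary, since otherwise the measurements vanish for every $\rho$.

\subsection{Stability from a bounded energy window}

Theorem \ref{T2} uses arbitrarily long wavelengths. Finitely many edges suffice when the unknown part of the density is surrounded by activity. For $f\ge0$ let
\[
\Omega_f=\{x\in\R^3: Xf(\ell)>0\text{ for every line $\ell$ through }x\}.
\]
This set is open by compactness of $\Sp$. It contains $\{f>0\}$ and every inactive region enclosed by $\{f>0\}$.

\begin{theorem}\label{T3}
Let $(f,\rho)$ be admissible with $f\ge0$. Let $T_0=\max X\rho$, and let $K\subset\Omega_f$ be compact. Suppose that $N\ge1$ satisfies
\begin{equation}\label{condN}
2\bar\sigma\big(1-e^{-\bar\sigma T_0}\big)^N<\sigma_0e^{-\sigma_0T_0},
\end{equation}
or that $N=1$, $\sigma_1\ge\sigma_0$ and
\begin{equation}\label{cond1}
\frac{\sigma_0+\sigma_1}2\,T_0\le1+\frac{4\sigma_0}{\sigma_1}+2\log\frac{\sigma_0}{\sigma_1-\sigma_0},
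\end{equation}
where the right side is $+\infty$ if $\sigma_1=\sigma_0$. Let $\mathcal M\subset\D^2$ be any bounded set of admissible pairs $(\tilde f,\tilde\rho)$ with $\tilde\rho=\rho$ outside $K$. Then the following estimates hold on $\mathcal M$, with constants independent of $(\tilde f,\tilde\rho)\in\mathcal M$.
\begin{itemize}
\item[i.] We have
\begin{equation}\label{lip}
\|f-\tilde f\|_{H^{-1/2}}+\|\rho-\tilde\rho\|_{H^{-1/2}}\le C\sum_{a\in\{*,0,\dots,N\}}\|p_a-\tilde p_a\|_{L^2(\Gamma)}.
\end{equation}
\item[ii.] For all $j\ge0$ and $\eta,\kappa\in(0,1)$,
\begin{equation}\label{hold}
\|f-\tilde f\|_{C^j}+\|\rho-\tilde\rho\|_{C^j}\le C_{j,\eta,\kappa}\big(\|g_0-\tilde g_0\|_{L^1(\Gamma)}+\|g-\tilde g\|_{L^1(\Gamma\times(0,2N+\eta))}\big)^\kappa .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{condN} holds for all large $N$, and the two pairs need not be close.

\begin{remark}
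For technetium-99m, the interval $0\le s\le2$ corresponds to energies from about $140$ keV down to about $90$ keV. If $\rho$ is the mass density of a water-like material, then $\sigma_0\approx0.15$ and $\sigma_1\approx0.17$ cm$^2$/g. Condition \eqref{cond1} then allows chords of about $50$ cm of water. By \eqref{volt}, the data in this case do not depend on the cross sections for $s>2+\eta$, so the limit in \eqref{hyp} plays no role.
\end{remark}

\begin{remark}
We do not know whether a bounded window suffices when $\rho-\tilde\rho$ is not supported in $\Omega_f$. Discontinuous coefficients and an absorption coefficient independent of $\rho$ are not covered by our results.
\end{remark}

\section{Proof of Proposition \ref{P:edges}}\label{sec:edges}

We treat \eqref{volt} as an equation with delay $2$, and follow its discontinuities by the method of steps [BC]. For a smooth family $B$ put
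\[
V_B(s)=\int_{(s-2)_+}^sB(s,r)U(r)\,dr .
\]
This function is continuous with values in $\E$, and $U=V_A$ for $s>2$. For $s\notin\{0,2,4,\dots\}$,
\begin{equation}\label{V}
V_B'(s)=B(s,s)U(s)-\mathbf 1_{\{s>2\}}B(s,s-2)U(s-2)+V_{\pa_sB}(s),
\end{equation}
and $\pa_sB$ is again a smooth family.

Call a function piecewise $C^i$ if its restriction to each $(2n,2n+2)$ has a $C^i$ extension to the closure. By Lemma \ref{L:sol}, $U$ and all the $V_B$ are piecewise $C^0$. If they are all piecewise $C^i$, then \eqref{V} shows that all the $V_B$ are piecewise $C^{i+1}$. By \eqref{volt}, so is $U$. Each step uses only the bounds of Lemmas \ref{L:A} and \ref{L:sol}, applied to $A$ and its derivatives, and these are uniform on bounded sets. This proves i.

Letting $s\to0$ in \eqref{volt} gives $U(0+)=k(0,0)G_0(\rho\varphi_0)$, which is the first claim of ii. By \eqref{A} and \eqref{phi},
\begin{equation}\label{Aback}
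A(2n,2n-2)\varphi_{n-1}=k_{n-1}G_{2n}(\rho J\varphi_{n-1})=\frac{k_{n-1}}{\sigma_{n-1}}\,\varphi_n .
\end{equation}
Hence \eqref{jump} for $n=1$ follows from Lemma \ref{L:sol}.

Let $n\ge2$, and assume \eqref{jump} for $n-1$. We claim that, for every smooth family $B$,
\begin{equation}\label{claim}
[\pa_s^iV_B]_{2n}=0,\qquad 0\le i\le n-2 .
\end{equation}
Since $U=V_A$ near $2n$, this includes $[\pa_s^iU]_{2n}=0$. The case $i=0$ is the continuity of $V_B$. Suppose that \eqref{claim} holds up to some $i\le n-3$, and differentiate \eqref{V} $i$ times. The first and third terms have no jump at $2n$, by the assumption on $i$. The second has none either, because the derivatives of $U$ of order at most $n-3$ do not jump at $2n-2$. This gives \eqref{claim} for $i+1$ and proves the claim.

Now take $B=A$ and differentiate \eqref{V} $n-2$ times. The only term that jumps is the one in which all derivatives fall on $U(s-2)$. Thus
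\[
[\pa_s^{n-1}U]_{2n}=-A(2n,2n-2)\,[\pa_s^{n-2}U]_{2n-2}.
\]
With \eqref{Aback}, this gives \eqref{jump} for $n$. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:uniq}

Fix $\ell=(y,v)$. We write $f(t)$ and $\rho(t)$ for the values at $y+tv$, and set
\[
\varphi_a^\pm(t)=\varphi_a(y+tv,\pm v),\qquad\tau(t)=\int_{-\infty}^t\rho,\qquad T=X\rho(\ell),\qquad q=1-e^{-\bar\sigma T}.
\]
By \eqref{phi} and \eqref{pphi},
\begin{equation}\label{rod}
\begin{aligned}
\pm\pa_t\varphi_0^\pm+\sigma_0\rho\varphi_0^\pm&=f,\\
\pm\pa_t\varphi_*^\pm+\sigma_0\rho\varphi_*^\pm&=\sigma_0\rho\varphi_0^\pm,\\
\pm\pa_t\varphi_n^\pm+\sigma_n\rho\varphi_n^\pm&=\sigma_{n-1}\rho\varphi_{n-1}^\mp\qquad(n\ge1),
\end{aligned}
\end{equation}
with $\varphi_a^\pm(\mp\infty)=0$ and $\varphi_a^\pm(\pm\infty)=p_a(\pm\ell)$.

We follow the chain that starts in the direction $v$. Put $\ep_n=(-1)^n$, $\psi_n=\varphi_n^{\ep_n}$, $h_0=f$ and $h_{n+1}=\sigma_n\rho\psi_n$. Then
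\begin{equation}\label{chain}
\ep_n\psi_n'+h_{n+1}=h_n,\qquad\psi_n(t)=\int_{\ep_n(t-t')>0}e^{-\sigma_n|\tau(t)-\tau(t')|}h_n(t')\,dt' .
\end{equation}
For fixed $t'$, the integral of $\sigma_n\rho(t)e^{-\sigma_n|\tau(t)-\tau(t')|}$ over either half-line issued from $t'$ is at most $q$. Therefore
\begin{equation}\label{decay}
\|\psi_n\|_{L^\infty}\le\|h_n\|_{L^1}\le q^nX|f|(\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Integrating the first identity of \eqref{chain} gives $p_n(\ep_n\ell)=\int h_n-\int h_{n+1}$. The sum telescopes, and $\int h_n\to0$ by \eqref{decay}. This proves \eqref{formula} and
\begin{equation}\label{rN}
r_N(\ell)=\int h_N\,dt,
\end{equation}
from which \eqref{rem} follows. By the Fourier slice theorem, $\|Xh\|_{L^2(\Gamma)}^2$ is a constant multiple of $\int|\hat h(\xi)|^2|\xi|^{-1}d\xi$. Applying this to $h=f-\tilde f$ and using \eqref{formula} for both pairs, we obtain \eqref{stabf}.
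\end{proof}

From now on $f\ge0$, so all $h_n\ge0$. Let $\nu_n$ be the image of the measure $h_n(t)dt$ under $\tau$. It is a finite positive measure on $[0,T]$.

\begin{proof}[Proof of Theorem \ref{T2} i]
If $T=0$, then $r_N(\pm\ell)=0$ for $N\ge1$, and \eqref{T} holds with $\lambda=0$. Assume $T>0$. For $c>0$ and a measure $\nu$ on $[0,T]$, define
\[
K_c^\pm\nu(z)=c\int_{\pm(z-z')>0}e^{-c|z-z'|}d\nu(z'),\qquad z\in[0,T].
\]
Functions are identified with densities. If $\rho(t)>0$, then $t'<t$ is equivalent to $\tau(t')<\tau(t)$, and likewise for $t'>t$. The image of $\rho(t)dt$ under $\tau$ is Lebesgue measure. Hence \eqref{chain} gives
\begin{equation}\label{nu}
\nu_{n+1}=K_{\sigma_n}^{\ep_n}\nu_n .
\end{equation}

The function $(\pi-\alpha)/\tan\alpha$ decreases from $\infty$ to $0$ on $(0,\pi/2)$. So there is a unique $\alpha$ in this interval with
\begin{equation}\label{alpha}
\sigma_\infty T\tan\alpha=\pi-\alpha .
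\end{equation}
Put $\theta=\sigma_\infty\tan\alpha$, $e_+(z)=\sin\theta z$ and $e_-(z)=\sin\theta(T-z)=\sin(\theta z+\alpha)$. As $\theta T<\pi$, these functions are nonnegative on $[0,T]$, and $e_-$ is comparable to $T-z$. We have $e_+(0)=0$ and $e_+'+\sigma_\infty e_+=\sigma_\infty e_-/\cos\alpha$. Together with the symmetry $z\mapsto T-z$, this yields
\begin{equation}\label{eig}
K_{\sigma_\infty}^\pm e_\mp=(\cos\alpha)\,e_\pm .
\end{equation}

Suppose first that $\nu_0([0,T))>0$. Then the density of $\nu_1$ is bounded, and it is bounded below by a positive constant near $z=T$. Therefore the density of $\nu_2=K_{\sigma_1}^-\nu_1$ is comparable to $T-z$, and hence to $e_-$. The ratio of the kernels of $K^\pm_{\sigma_n}$ and $K^\pm_{\sigma_\infty}$ lies between $e^{-\delta_n}$ and $e^{\delta_n}$, where
\[
\delta_n=|\log(\sigma_n/\sigma_\infty)|+T|\sigma_n-\sigma_\infty|\longrightarrow0 .
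\]
The kernels are nonnegative and $\sum_{n<N}\delta_n=o(N)$. From \eqref{rN}, \eqref{nu} and \eqref{eig} we conclude that
\[
r_N(\ell)=\nu_N([0,T])=(\cos\alpha)^Ne^{o(N)} .
\]

If instead $\nu_0$ is concentrated at $T$, then $\nu_1=0$ and $r_N(\ell)=0$ for $N\ge1$. The same alternative applies to $-\ell$, with the same $\alpha$ and with $\nu_0$ reflected by $z\mapsto T-z$. Since $\nu_0\ne0$ and $T>0$, the first case occurs for at least one orientation. Thus $\lambda=\cos\alpha$, and \eqref{alpha} is \eqref{T}.
\end{proof}

The next lemma recovers the optical depth of each emitting point.

\begin{lemma}\label{L:depth}
Let two admissible pairs satisfy $f=\tilde f\ge0$ on $\ell$, $T=\tilde T$, and $p_n(\pm\ell)=\tilde p_n(\pm\ell)$ for all $n\ge0$. Then $\tau(t)=\tilde\tau(t)$ whenever $f(t)>0$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C$ let $m_n(\zeta)=\int e^{\zeta\tau(t)}h_n(t)dt$. Multiply the first identity of \eqref{chain} by $e^{\zeta\tau}$ and integrate by parts. Since $\tau'\psi_n=h_{n+1}/\sigma_n$, we get
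\[
m_n(\zeta)=b_n(\zeta)\,p_n(\ep_n\ell)+\Big(1-\frac{\ep_n\zeta}{\sigma_n}\Big)m_{n+1}(\zeta),
\]
where $b_n=e^{\zeta T}$ for even $n$ and $b_n=1$ for odd $n$. By \eqref{decay}, $|m_n(\zeta)|\le e^{|\zeta|T}q^nXf(\ell)$. By \eqref{hyp}, $\inf_j\sigma_j>0$. For $\zeta$ so small that $q(1+|\zeta|/\inf_j\sigma_j)<1$, iteration gives
\begin{equation}\label{laplace}
\int e^{\zeta z}d\nu_0(z)=m_0(\zeta)=\sum_{n=0}^\infty b_n(\zeta)\,p_n(\ep_n\ell)\prod_{j=0}^{n-1}\Big(1-\frac{\ep_j\zeta}{\sigma_j}\Big).
\end{equation}
The right side is the same for both pairs. The left side is entire and determines the measure, so $\nu_0=\tilde\nu_0$.

Suppose that $f(t_0)>0$ and $\tau(t_0)<z<\tilde\tau(t_0)$ for some $z$. Both $\tau$ and $\tilde\tau$ are continuous and nondecreasing. So, for some $t_1>t_0$,
\[
\nu_0([0,z])\ge\int_{-\infty}^{t_1}f>\int_{-\infty}^{t_0}f\ge\tilde\nu_0([0,z]),
\]
a contradiction. The case $\tilde\tau(t_0)<\tau(t_0)$ is symmetric.
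\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} ii and iii]
By \eqref{formula}, $Xf=X\tilde f$ on the lines of $\Pi$. The planar X-ray transform is injective, so $f=\tilde f$ on $\Pi$. Let $V=\Pi\cap\{f>0\}$, which is nonempty and open in $\Pi$.

Let $\ell\subset\Pi$ meet $V$. The proof of i uses the sign of the source only on $\ell$, so it applies to both pairs and gives $X\rho(\ell)=X\tilde\rho(\ell)$. Lemma \ref{L:depth} gives $\tau=\tilde\tau$ on $\ell\cap V$. Differentiating, we find $\rho=\tilde\rho$ there.

Thus $(\rho-\tilde\rho)|_\Pi$ vanishes on $V$ and integrates to zero over every line of $\Pi$ that meets $V$. By Proposition \ref{P:IM} it is zero, which proves ii. For iii, choose $x_0$ with $f(x_0)>0$ and apply ii to every plane through $x_0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec:stab}

Order the indices as $0,*,1,\dots,N$, each taken with the two signs. Let $\varphi(x,v)\in\R^{2N+4}$ be the column with entries $\varphi_a(x,\pm v)$. Then \eqref{rod} reads
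\begin{equation}\label{sys}
Z\,v\cdot\nabla_x\varphi+\rho\Lambda\varphi=f\,\mathbf e .
\end{equation}
Here $Z$ is the diagonal matrix of the signs, and $\mathbf e$ has entries $1$ for $a=0$ and $0$ otherwise. The constant lower triangular matrix $\Lambda$ is given by
\[
(\Lambda\varphi)_0^\pm=\sigma_0\varphi_0^\pm,\quad(\Lambda\varphi)_*^\pm=\sigma_0(\varphi_*^\pm-\varphi_0^\pm),\quad(\Lambda\varphi)_n^\pm=\sigma_n\varphi_n^\pm-\sigma_{n-1}\varphi_{n-1}^\mp .
\]
We need two lemmas. The first says that a change of density cannot imitate a change of source.

\begin{lemma}\label{L:rank}
Under the assumptions of Theorem \ref{T3}, the vectors $\mathbf e$ and $\Lambda\varphi(x,v)$ are linearly independent for all $(x,v)\in\Omega_f\times\Sp$.
\end{lemma}

\begin{proof}
We use the notation of section \ref{sec:uniq} on the line through $x$ with direction $v$, and write $x=y+t_0v$. Suppose that $\Lambda\varphi=c\,\mathbf e$ at $t_0$. This means that
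\begin{equation}\label{deg}
\sigma_n\varphi_n^\pm(t_0)=c\quad(0\le n\le N),\qquad\varphi_*^\pm(t_0)=\varphi_0^\pm(t_0).
\end{equation}
In particular
\[
2c=\sigma_0(\varphi_0^++\varphi_0^-)(t_0)\ge\sigma_0e^{-\sigma_0T_0}Xf(\ell)>0 .
\]
On the other hand, \eqref{decay} gives $c\le\bar\sigma(1-e^{-\bar\sigma T_0})^NXf(\ell)$. These two bounds contradict \eqref{condN}.

Assume now that $\sigma_1\ge\sigma_0$ and that \eqref{cond1} holds. The conditions \eqref{deg} are invariant under reversal of the line, so we may assume that $\tau_0:=\tau(t_0)\le T_0/2$. Put
\[
S=\sigma_0+\sigma_1,\qquad\beta=\frac{\sigma_1-\sigma_0}{\sigma_0},\qquad\gamma=e^{-S\tau_0},\qquad D(t)=\sigma_0(\tau_0-\tau(t)).
\]
On $(-\infty,t_0)$ we have $D\ge0$, and $dm=\sigma_0c^{-1}e^{-D}f\,dt$ is a probability measure because $\sigma_0\varphi_0^+(t_0)=c$. Solving \eqref{rod} and using Fubini's theorem, we find
\begin{align*}
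\varphi_*^+(t_0)&=\int_{-\infty}^{t_0}De^{-D}f\,dt=\frac c{\sigma_0}\int D\,dm,\\
\sigma_1\varphi_1^+(t_0)&=\frac{\sigma_0\sigma_1}S\int_\R e^{-\sigma_1\tau_0-\sigma_0\tau(t)}\big(e^{S\min(\tau(t),\tau_0)}-1\big)f(t)\,dt\\
&=\frac{\sigma_1c}S\Big(1-\gamma+\int\big(e^{-\beta D}-\gamma e^{2D}\big)dm\Big).
\end{align*}
In the last line, the term $1-\gamma$ comes from $t>t_0$, where we used $\sigma_0\varphi_0^-(t_0)=c$. Thus \eqref{deg} implies
\begin{equation}\label{two}
\int D\,dm=1,\qquad\int\big(e^{-\beta D}-\gamma(1+e^{2D})\big)dm=\frac1{1+\beta}.
\end{equation}

By the first identity, $\frac1{1+\beta}=\int\big(1-\beta D+\frac{\beta^2D}{1+\beta}\big)dm$. Also $e^{-\beta D}\le1-\beta D+\beta^2D^2/2$. With $b=2/(1+\beta)=2\sigma_0/\sigma_1\le2$, the second identity therefore gives
\begin{equation}\label{contra}
\int\Big(\frac{\beta^2}2D(D-b)-\gamma(1+e^{2D})\Big)dm\ge0 .
\end{equation}
For $z\ge0$ we have $(bz+z^2)e^{-2z}\le e^{-1}+e^{-2}<2e^{-1}$. We apply this with $z=D-b$ when $D\ge b$; for $D<b$ the product $D(D-b)$ is nonpositive. In both cases
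\[
\frac{\beta^2}2D(D-b)\le\beta^2e^{-1-2b}e^{2D}\le e^{-ST_0/2}e^{2D}\le\gamma e^{2D},
\]
where the middle inequality is \eqref{cond1}. The integrand in \eqref{contra} is then at most $-\gamma<0$, a contradiction.
\end{proof}

For $W\in C^\infty(\R^3\times\Sp,\R^{m\times2})$ and $h\in\D^2$, let
\[
I_Wh(\ell)=\int W(y+tv,v)h(y+tv)\,dt .
\]
In the next lemma, the passage from injectivity to stability is the standard one; see [FSU].

\begin{lemma}\label{L:W}
If $W$ has rank $2$ everywhere, then $\|h\|_{H^{-1/2}}\le C\|I_Wh\|_{L^2(\Gamma)}$ for all $h\in\D^2$. One constant serves for all weights in a $C^\infty$ neighborhood of $W$.
\end{lemma}

\begin{proof}
We first prove injectivity. The square matrix
\[
\widehat W=\begin{pmatrix}W&\mathrm{Id}_m\\0&W^{\mathsf T}\end{pmatrix}
\]
is invertible, because $\widehat W(a,b)=0$ implies $b=-Wa$ and $W^{\mathsf T}Wa=0$. If $I_Wh=0$, then $I_{\widehat W}(h,0)=0$. Suppose $h\ne0$. Let $B$ be the smallest closed ball centered at $0$ that contains $\operatorname{supp}h$, and let $x_0\in\pa B\cap\operatorname{supp}h$. Proposition \ref{P:PSUZ} shows that $h=0$ near $x_0$, a contradiction.

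The operator $I_W^*I_W$ has the kernel
\[
|x-x'|^{-2}\sum_\pm W(x,\pm\omega)^{\mathsf T}W(x',\pm\omega),\qquad\omega=\frac{x-x'}{|x-x'|}.
\]
It is therefore a classical pseudodifferential operator of order $-1$ on $\R^3$. Its principal symbol is a positive multiple of $|\xi|^{-1}\int_{\Sp\cap\xi^\perp}(W^{\mathsf T}W)(x,v)\,dv$, which is positive definite. G\aa rding's inequality gives
\begin{equation}\label{gard}
\|h\|_{H^{-1/2}}\le C\big(\|I_Wh\|_{L^2}+\|h\|_{H^{-1}}\big),\qquad h\in\D^2 .
\end{equation}

If the estimate of the lemma failed, there would be $h_i\in\D^2$ with $\|h_i\|_{H^{-1/2}}=1$ and $I_Wh_i\to0$ in $L^2$. A subsequence converges in $H^{-1}$ by Rellich's theorem, and then in $H^{-1/2}$ by \eqref{gard}. Its limit $h\ne0$ is supported in $|x|\le R$ and satisfies $I_W^*I_Wh=0$. By ellipticity $h\in\D^2$, and hence $I_Wh=0$. This contradicts injectivity.

Finally, the Sobolev norms of a pseudodifferential operator are controlled by finitely many seminorms of its amplitude. Applied to $I_{W-W'}^*I_{W-W'}$, this gives $\|I_{W-W'}h\|_{L^2}\le C\|W-W'\|_j\|h\|_{H^{-1/2}}$ for some $j$. The last assertion follows.
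\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We express the difference of the edge data exactly as a weighted ray transform. This is a pseudo-linearization of the kind used in [PSUZ]. By \eqref{sys}, $w=\varphi-\tilde\varphi$ solves
\begin{equation}\label{diff}
Z\,v\cdot\nabla_xw+\tilde\rho\Lambda w=(f-\tilde f)\,\mathbf e-(\rho-\tilde\rho)\Lambda\varphi .
\end{equation}
Let the square matrix $\Phi(x,v)$ solve the adjoint problem
\[
(v\cdot\nabla_x\Phi)Z=\tilde\rho\,\Phi\Lambda,\qquad\Phi_{ij}(x+tZ_{jj}v,v)=\delta_{ij}\quad\text{for large }t>0 .
\]
Since $\Lambda$ is lower triangular, the columns of $\Phi$ are found from the last to the first by integrating scalar equations along lines. It follows that $\Phi$ is smooth, depends continuously on $\tilde\rho\in\D$ in the $C^\infty$ topology, and is lower triangular with
\[
\Phi_{jj}(x,v)=\exp\Big(-\Lambda_{jj}\int_0^\infty\tilde\rho(x+tZ_{jj}v)dt\Big)>0 .
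\]
In particular $\Phi$ is invertible.

Along a line, the derivative of $\Phi Zw$ equals $\Phi$ times the right side of \eqref{diff}. The incoming components of $w$ vanish at both ends. Integrating over the line, we obtain
\begin{equation}\label{pseudo}
\big(p_a(\pm\ell)-\tilde p_a(\pm\ell)\big)_{a,\pm}=\int_\ell\Phi\big((f-\tilde f)\,\mathbf e-(\rho-\tilde\rho)\Lambda\varphi\big)\,dt .
\end{equation}
Choose $\chi\in C_c^\infty(\Omega_f)$ with $\chi=1$ on $K$, and set
\[
W=\begin{pmatrix}\Phi\mathbf e&-\Phi\Lambda\varphi\\0&1-\chi\end{pmatrix},\qquad h=\begin{pmatrix}f-\tilde f\\\rho-\tilde\rho\end{pmatrix}.
\]
The last component of $I_Wh$ is zero, and the others are given by \eqref{pseudo}. The matrix $W$ has rank $2$ everywhere. Where $\chi\ne1$, this follows from $\Phi\mathbf e\ne0$. Where $\chi=1$, it follows from Lemma \ref{L:rank}.

The weight $W$ depends on the second pair only through $\tilde\rho$, and does so continuously. Its rank is $2$ for every $\tilde\rho\in\D$. Bounded subsets of $\D$ are relatively compact, so Lemma \ref{L:W} applies with a single constant on $\mathcal M$. This proves \eqref{lip}.

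To prove \eqref{hold}, let $\delta$ be the sum of the two $L^1$ norms on its right side. By Proposition \ref{P:edges} i, all derivatives of $g-\tilde g$ are bounded, uniformly on $\mathcal M$, on each of the sets $\Gamma\times[2n,2n+2]$ with $n<N$, and on $\Gamma\times[2N,2N+\eta]$. Here one-sided limits are taken at the endpoints. The same holds for $g_0-\tilde g_0$ on $\Gamma$. All these functions vanish for $|y|\ge R$.

The Gagliardo--Nirenberg inequality, used with sufficiently many derivatives, bounds their $C^N$ norms on these sets by $C\delta^{\sqrt\kappa}$. By \eqref{p} and \eqref{lip}, $\|h\|_{H^{-1/2}}\le C\delta^{\sqrt\kappa}$. Since $h$ is bounded in every Sobolev space, interpolation and the Sobolev embedding give $\|h\|_{C^j}\le C\|h\|_{H^{-1/2}}^{\sqrt\kappa}\le C\delta^\kappa$.
\end{proof}

\section*{References}
\begin{itemize}
\item[{[BJ1]}] G. Bal and A. Jollivet, {\it Stability for time-dependent inverse transport}, SIAM J. Math. Anal. {\bf 42} (2010).

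\item[{[BJ2]}] G. Bal and A. Jollivet, {\it Combined source and attenuation reconstructions in SPECT}, Contemp. Math. {\bf 559} (2011).

\item[{[BC]}] R. Bellman and K.L. Cooke, {\it Differential-Difference Equations}, Academic Press, New York, 1963.

\item[{[CAEH]}] S.C. Cade, S. Arridge, M.J. Evans and B.F. Hutton, {\it Use of measured scatter data for the attenuation correction of single photon emission tomography without transmission scanning}, Med. Phys. {\bf 40} (2013).

\item[{[CGLT]}] Y. Censor, D.E. Gustafson, A. Lent and H. Tuy, {\it A new approach to the emission computerized tomography problem: simultaneous calculation of attenuation and activity coefficients}, IEEE Trans. Nucl. Sci. {\bf 26}, 2775--2779 (1979).

\item[{[CS]}] M. Choulli and P. Stefanov, {\it Inverse scattering and inverse boundary value problems for the linear Boltzmann equation}, Comm. P.D.E. {\bf 21}, 763--785 (1996).

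\item[{[CMOR]}] M. Courdurier, F. Monard, A. Osses and F. Romero, {\it Simultaneous source and attenuation reconstruction in SPECT using ballistic and single scattering data}, Inverse Problems {\bf 31} (2015), arXiv:1503.07201.

\item[{[D]}] J.W.M. DuMond, {\it Multiple scattering in the Compton effect}, Phys. Rev. {\bf 36} (1930).

\item[{[FSU]}] B. Frigyik, P. Stefanov and G. Uhlmann, {\it The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. {\bf 18}, 89--108 (2008).

\item[{[HHHJR]}] T. Heikkil\"a, T. Helin, S. Holman, S.R. Jathar and J. Railo, {\it Singular stability estimates for passive gamma emission tomography of spent nuclear fuel}, arXiv:2610.26276 (2026).

\item[{[HR]}] S. Holman and P. Richardson, {\it Simultaneous recovery of attenuation and source density in SPECT}, arXiv:2206.10208 (2022).

\item[{[IM]}] J. Ilmavirta and K. M\"onkk\"onen, {\it Unique continuation of the normal operator of the X-ray transform and applications in geophysics}, Inverse Problems {\bf 36} (2020), arXiv:1909.05585.

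\item[{[Na]}] F. Natterer, {\it The identification problem in emission computed tomography}, in Mathematical Aspects of Computerized Tomography, Springer, Berlin, 1981.

\item[{[No]}] R.G. Novikov, {\it An inversion formula for the attenuated X-ray transformation}, Ark. Mat. {\bf 40}, 145--167 (2002).

\item[{[PSUZ]}] G.P. Paternain, M. Salo, G. Uhlmann and H. Zhou, {\it The geodesic X-ray transform with matrix weights}, Amer. J. Math. {\bf 141} (2019), arXiv:1605.07894.

\item[{[RZ]}] M.A. Rahman, Y. Zhu, E. Clarkson, M.A. Kupinski, E.C. Frey and A.K. Jha, {\it Fisher information analysis of list-mode SPECT emission data for joint estimation of activity and attenuation distribution}, Inverse Problems {\bf 36}, 084002 (2020).

\item[{[R]}] G. Rigaud, {\it 3D Compton scattering imaging: study of the spectrum and contour reconstruction}, arXiv:1908.03066 (2019).

\item[{[So]}] D.C. Solmon, {\it The identification problem for the exponential Radon transform}, Math. Methods Appl. Sci. {\bf 18}, 687--695 (1995).

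\item[{[S]}] P. Stefanov, {\it The identification problem for the attenuated X-ray transform}, Amer. J. Math. {\bf 136} (2014), arXiv:1105.1489.

\item[{[WH]}] J.W. Webber and S. Holman, {\it Microlocal analysis of a non-linear cone transform and applications to Compton camera imaging}, arXiv:2608.03909 (2026).

\item[{[W]}] G.M. Wing, {\it An Introduction to Transport Theory}, Wiley, New York, 1962.
\end{itemize}
\end{document}
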